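\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Q}{Question}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Local conservation laws from a single Cauchy problem]{Generalized Isometric Embeddings and Local Conservation Laws from a Single Cauchy Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of a theorem of Kahouadji. In the analytic category, a non-vanishing covariantly closed $(m-1)$-form on an $m$-manifold, with values in a Euclidean vector bundle of rank $n$, becomes closed after a local isometric embedding of the bundle in codimension $(m-1)(n-1)$. We write down the embedding along a hypersurface by linear algebra and extend it by one application of the Cauchy--Kovalevskaya theorem. Cartan--K\"ahler theory is not used.
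\end{abstract}

\maketitle

\section{Introduction}

A closed differential $(m-1)$-form on an $m$-dimensional manifold $\Mm$ expresses a conservation law: its flux through the boundary of any compact domain is zero. Many equations of geometry and physics say only that a form with values in a vector bundle is \emph{covariantly} closed, and such a form cannot be integrated. H\'elein \cite{Helein} asked whether a true conservation law can be recovered by placing the bundle inside a trivial one.

\begin{Q}\label{Question}
Consider a vector bundle $\VV$ over $\Mm$ with a fiber metric $g$, a metric connection $\nabla$, and a $\VV$-valued $p$-form $\phi$ satisfying $\dd_\nabla\phi=0$. Can one find an integer $N$ and a bundle map $\Psi:\VV\to\Mm\times\RR^N$ over $\Mm$, linear and isometric on the fibers, for which the $\RR^N$-valued form $\Psi(\phi)$ is closed?
\end{Q}

Two examples motivate the question. If $\VV=\mathrm{T}\Mm$ carries the Levi-Civita connection and $\phi$ is the identity, a local primitive of $\Psi(\phi)$ is an isometric immersion of $\Mm$ in $\RR^N$. For analytic metrics this case is settled locally by the theorem of Janet \cite{Janet} and Cartan \cite{Cartan}. If $f:\Mm\to\mathcal{N}$ is a harmonic map, then $\ast\,\dd f$ is a covariantly closed $(m-1)$-form with values in $f^\ast\mathrm{T}\mathcal{N}$, and $\Psi(\ast\,\dd f)$ is a substitute for the Noether currents when $\mathcal{N}$ has no symmetry.

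Kahouadji \cite[Theorem 1]{K1} answered Question \ref{Question} locally for $p=m-1$ and analytic data. Our purpose is to give a simpler proof of his result.

\begin{Thm}[Kahouadji]\label{Main}
Suppose that $\Mm$, $\VV$, $g$, $\nabla$ and $\phi$ are as in Question \ref{Question} and are real analytic, with $\dim\Mm=m$, $\operatorname{rank}\VV=n$ and $p=m-1$. Let $\kappa\geqslant(m-1)(n-1)$. Then every point $x_0$ at which $\phi\neq0$ has a neighborhood $U$ and an analytic isometric embedding $\Psi:\VV|_U\to U\times\RR^{n+\kappa}$ over $U$ such that
\[
\dd\Psi(\phi)=0 .
\]
Moreover, $\Psi$ induces $\nabla$, that is, $\ip{\Psi X}{\dd(\Psi Y)}=g(X,\nabla Y)$ for all sections $X,Y$.
\end{Thm}

The last assertion is not in the statement of \cite{K1}, but it belongs to the system solved there, so we prove it too. Since zero coordinates can be appended to $\Psi$, it is enough to work in $\RR^N$ with
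\[
N=n+(m-1)(n-1)=m(n-1)+1 .
\]

The only earlier proofs known to us are the two given in \cite{K1}; see also the exposition \cite{K2}. Both study an exterior differential system on the product of $\Mm$ with a Stiefel manifold. They show that a quadratic ``generalized Gauss map'' is a surjective submersion onto a space of curvature tensors, compute the Cartan characters and the codimension of the variety of integral elements, and conclude by Cartan's test and the Cartan--K\"ahler theorem.

Our strategy avoids these steps. Along a hypersurface, an embedding that induces $\nabla$ can be written down by solving linear algebraic equations, and it fits in exactly $m(n-1)+1$ dimensions (Lemma \ref{Data}). The quadratic Gauss equations therefore never have to be solved. A single Cauchy problem then extends this embedding and makes $\Psi(\phi)$ closed.

Several ideas are borrowed. Extending an embedding from a hypersurface is the method of Janet \cite{Janet}. The non-degeneracy condition in Lemma \ref{Data}, the normalization of $\phi$ in \eqref{Norm} and the triangular structure used in Step 1 below all have counterparts in Lemma 1 of \cite{K1} and its proof. The problem of inducing a connection, with no form $\phi$, goes back to Narasimhan and Ramanan \cite{NR}, and its local version was studied by Schlafly \cite{Schlafly}. To the best of our recollection, the observation that it becomes algebraic when the frame vectors are found one after another appears in Gromov's book \cite[\S2.2.6]{Gromov}. No result of these works is assumed here.

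We now express the problem in a moving frame. The index ranges are
\[
1\leqslant i,j,k\leqslant n,\qquad 1\leqslant\lambda\leqslant m,\qquad 1\leqslant\alpha\leqslant m-1 ,
\]
and a condition whose index range is empty is void. Choose analytic coordinates $x^1,\dots,x^m$ centered at $x_0$ and an analytic orthonormal frame $E=(E_1,\dots,E_n)$ of $\VV$. With $\vol=\dd x^1\wedge\dots\wedge\dd x^m$, write
\[
\nabla E_j=\sum_i E_i\,\eta^i_j,\qquad
\phi=\sum_j E_j\,\phi^j,\qquad
\phi^j=\sum_\lambda\psi^{j\lambda}\,\partial_\lambda\lrcorner\,\vol .
\]
The matrix $\eta=(\eta^i_j)$ is skew-symmetric, and $\dd_\nabla\phi=0$ reads $\dd\phi^i+\sum_j\eta^i_j\wedge\phi^j=0$. We may assume that
\begin{equation}\label{Norm}
\psi^{1m}(0)\neq0,\qquad \psi^{jm}(0)=0\ \text{ for } j\geqslant2,\qquad \eta|_0=0 .
\end{equation}
Indeed, as $\phi(x_0)\neq0$, we can number the coordinates so that $\sum_j\psi^{jm}E_j\neq0$ at the origin. A constant orthogonal change of frame makes this vector a multiple of $E_1$. We then replace $E$ by $Eh$, where $h=\exp\bigl(-\sum_\lambda x^\lambda\,\eta(\partial_\lambda)|_0\bigr)\in SO(n)$. This leaves the frame unchanged at the origin, where the new connection form $h^{-1}\eta h+h^{-1}\dd h$ vanishes.

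The unknowns are the $\RR^N$-valued functions $e_j=\Psi(E_j)$. Put
\[
\theta^i_j=\ip{e_i}{\dd e_j}-\eta^i_j,\qquad
D=\sum_{j,\lambda}\partial_\lambda\bigl(\psi^{j\lambda}e_j\bigr),
\]
so that $\dd\Psi(\phi)=\dd\bigl(\sum_je_j\phi^j\bigr)=D\,\vol$. Theorem \ref{Main} asks for analytic \emph{orthonormal} vectors $e_1,\dots,e_n$, defined near the origin, such that $\theta=0$ and $D=0$.

\section{Generalities}

The only existence theorem we need is the classical one for first order systems; see for instance \cite[Chapter III, \S2]{BCG}. Let $S$ be the hyperplane $\{x^m=0\}$ of $\RR^m$, and write $\partial'=(\partial_1,\dots,\partial_{m-1})$.

\begin{Thm}[Cauchy--Kovalevskaya]\label{CK}
Let $y_0$ be an analytic $\RR^s$-valued map defined near $0$ in $S$, and let $F$ be an analytic $\RR^s$-valued map defined near the point $(0,y_0(0),\partial'y_0(0))$ of $\RR^m\times\RR^s\times\RR^{(m-1)s}$. Then the problem
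\[
\partial_my=F(x,y,\partial'y),\qquad y|_S=y_0
\]
has an analytic solution near $0$ in $\RR^m$.
\end{Thm}

\section{Construction of the Conservation Laws}

The Cauchy data are supplied by the next lemma, whose proof follows that of the theorem.

\begin{Lem}\label{Data}
Near $0$ in $S$ there are analytic orthonormal $\RR^N$-valued maps $e_1,\dots,e_n$ such that $\theta^i_j(\partial_\alpha)=0$ for all $i,j,\alpha$, and such that the $N$ vectors
\begin{equation}\label{Basis}
e_i\quad(i\leqslant n),\qquad\partial_\alpha e_i\quad(i<n,\ \alpha<m)
\end{equation}
form a basis of $\RR^N$ at the origin.
\end{Lem}

\subsection{Proof of Theorem \ref{Main}}
Consider the following system for $e=(e_1,\dots,e_n)$, with the data of Lemma \ref{Data} on $S$:
\begin{align}
\theta^i_j(\partial_m)&=0 &&\text{for all } i,j, \label{A}\\
\dd\theta^i_j(\partial_\alpha,\partial_m)&=0 &&\text{for } i<j, \label{B}\\
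\ip{\partial_\alpha e_i}{D}&=0 &&\text{for } i<n, \label{C}\\
\ip{\partial_\alpha e_i}{\partial_me_j}&=0 &&\text{for } 2\leqslant j\leqslant i<n. \label{E}
\end{align}
If \eqref{C} is counted under $j=1$, the last three lines contain one equation for each triple $(\alpha,i,j)$ with $i<n$. There are thus $n^2+(m-1)(n-1)n=nN$ equations, as many as scalar unknowns. The equations \eqref{E} serve only to make the system determined.

\medskip\noindent\textit{Step 1: the system has a solution.}
We have
\[
\dd\theta^i_j(\partial_\alpha,\partial_m)
=\ip{\partial_\alpha e_i}{\partial_me_j}-\ip{\partial_me_i}{\partial_\alpha e_j}-\dd\eta^i_j(\partial_\alpha,\partial_m).
\]
Hence the system has the form $L\,\partial_me=b$, where the square matrix $L$ and the vector $b$ are analytic functions of $(x,e,\partial'e)$. Evaluate $L$ on the Cauchy data at the origin, and let $(v_1,\dots,v_n)\in(\RR^N)^n$ be in its kernel. By \eqref{Norm}, the part of $D$ that involves $\partial_me$ is there equal to $\psi^{1m}(0)\,\partial_me_1$, with $\psi^{1m}(0)\neq0$. Therefore
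\[
\ip{e_i}{v_j}=0\ \text{ for all } i,j,\qquad
\ip{\partial_\alpha e_i}{v_j}=
\begin{cases}
\ip{v_i}{\partial_\alpha e_j}&\text{if } i<j,\\
0&\text{if } j\leqslant i<n,
\end{cases}
\]
where the last case comes from \eqref{C} if $j=1$ and from \eqref{E} if $j\geqslant2$. If $v_i=0$ for all $i<j$, then $v_j$ is orthogonal to the basis \eqref{Basis}, so $v_j=0$. By induction on $j$, the kernel is trivial.

Thus $F=L^{-1}b$ is analytic near $(0,e(0),\partial'e(0))$, and Theorem \ref{CK} gives an analytic solution $e$. We restrict it to a cube $U$ centered at the origin on which \eqref{Basis} remains a basis.

\medskip\noindent\textit{Step 2: $\theta=0$ and the $e_j$ are orthonormal.}
Since $\eta$ is skew-symmetric,
\begin{equation}\label{Sym}
\theta^i_j+\theta^j_i=\dd\ip{e_i}{e_j}.
\end{equation}
So $\dd\theta^i_j=-\dd\theta^j_i$, and \eqref{B} holds for all $i,j$. Together with \eqref{A} this gives
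\[
\partial_m\bigl(\theta^i_j(\partial_\alpha)\bigr)
=\partial_\alpha\bigl(\theta^i_j(\partial_m)\bigr)-\dd\theta^i_j(\partial_\alpha,\partial_m)=0 .
\]
The function $\theta^i_j(\partial_\alpha)$ vanishes on $S$, hence on $U$. With \eqref{A}, this shows that $\theta=0$. By \eqref{Sym} the products $\ip{e_i}{e_j}$ are constant, so the $e_j$ are orthonormal throughout $U$.

\medskip\noindent\textit{Step 3: $D=0$.}
By Step 2 and the hypothesis $\dd_\nabla\phi=0$,
\[
\ip{e_i}{D}\,\vol=\Bigl\langle e_i,\dd\sum_je_j\phi^j\Bigr\rangle=\dd\phi^i+\sum_j\eta^i_j\wedge\phi^j=0 .
\]
In view of \eqref{C}, the vector $D$ is orthogonal to the whole basis \eqref{Basis}. Hence $D=0$, and the theorem follows.\qed

\subsection{Proof of Lemma \ref{Data}}
All maps in this proof are defined near $0$ in $S$. For $x'=(x^1,\dots,x^{m-1})$, let
\[
u(x')=\bigl(x',\sqrt{1-|x'|^2}\,\bigr)\in\RR^m .
\]
Then $|u|=1$, and $\partial_1u,\dots,\partial_{m-1}u,u$ is the standard basis of $\RR^m$ at the origin.

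We construct $e_j$ for $j=1,\dots,n$ in turn. Suppose that $e_1,\dots,e_{j-1}$ are analytic and orthonormal with values in $\RR^{m(j-1)}$, that $\theta^i_k(\partial_\alpha)=0$ for $i,k<j$, and that the vectors $e_i$, $\partial_\alpha e_i$ $(i<j)$ form a basis of $\RR^{m(j-1)}$ at the origin. For $j=1$ this assumption is void. By Cramer's rule, the linear equations
\[
\ip{w}{e_i}=0,\qquad\ip{w}{\partial_\alpha e_i}=\eta^j_i(\partial_\alpha)\qquad(i<j)
\]
define a unique analytic map $w$ with values in $\RR^{m(j-1)}$. Since $\eta|_0=0$, we have $w(0)=0$. So $r=\sqrt{1-|w|^2}$ is analytic near the origin, with $r(0)=1$ and $\dd r|_0=0$. Set
\[
e_j=
\begin{cases}
(w,\,ru)\in\RR^{m(j-1)}\times\RR^m&\text{if } j<n,\\
(w,\,r)\in\RR^{m(n-1)}\times\RR=\RR^N&\text{if } j=n,
\end{cases}
\]
and extend $e_1,\dots,e_{j-1}$ by zero in the new coordinates. Then, for $i<j$,
\[
|e_j|=1,\qquad\ip{e_j}{e_i}=0,\qquad\theta^j_i(\partial_\alpha)=0 .
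\]
The identity \eqref{Sym}, which holds for arbitrary maps, gives also $\theta^i_j(\partial_\alpha)=\theta^j_j(\partial_\alpha)=0$.

It remains to check the basis property at the origin. The earlier vectors span $\RR^{m(j-1)}\times\{0\}$. If $j<n$, the components of $e_j$ and $\partial_\alpha e_j$ in the new factor $\RR^m$ are $u(0)$ and $\partial_\alpha u(0)$. We therefore obtain a basis of $\RR^{mj}$, and the induction continues. If $j=n$, the vector $e_n(0)=(0,1)$ completes the earlier ones to the basis \eqref{Basis} of $\RR^N$.\qed

\begin{Rem}
The proof puts no condition on the rank of $\phi$ other than $\phi(x_0)\neq0$. In particular, the assumption $\det\psi\neq0$, made for $m=n=2$ in \S3.2 of the arXiv version of \cite{K1}, is not needed.
\end{Rem}

\begin{Rem}
For smooth data the proof of Lemma \ref{Data} produces smooth maps, so analyticity is needed only to apply Theorem \ref{CK}. The case $m=n=2$ of Theorem \ref{Main} contains the local isometric embedding of analytic surfaces in $\RR^3$. A counterexample to the smooth analogue of that statement is announced in the preprint \cite{OpenAI}.
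\end{Rem}

\section{Conservation laws for energy-momentum tensors}

For completeness, we recover the application given in \cite[\S4]{K1}.

\begin{Prop}
Let $T$ be an analytic contravariant $2$-tensor on an analytic Riemannian manifold $(\Mm,g)$ of dimension $m$, with $\sum_\mu\nabla_\mu T^{\lambda\mu}=0$ for the Levi-Civita connection. Let $\vol_g$ be a local Riemannian volume form, and put
\[
\tau=\sum_{\lambda,\mu=1}^mT^{\lambda\mu}\,\partial_\lambda\otimes(\partial_\mu\lrcorner\,\vol_g).
\]
Then every point at which $T\neq0$ has a neighborhood $U$ and an isometric embedding $\Psi:\mathrm{T}U\to U\times\RR^{m+(m-1)^2}$ over $U$ such that $\dd\Psi(\tau)=0$.
\end{Prop}

\begin{proof}
The $\mathrm{T}\Mm$-valued $(m-1)$-form $\tau$ does not depend on the coordinates, and it vanishes only where $T$ does. At the center of a system of normal coordinates, the Christoffel symbols and the first derivatives of $\det g$ are zero, so that
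\[
\dd_\nabla\tau=\sum_{\lambda,\mu}(\partial_\mu T^{\lambda\mu})\,\partial_\lambda\otimes\vol_g
=\sum_{\lambda,\mu}(\nabla_\mu T^{\lambda\mu})\,\partial_\lambda\otimes\vol_g=0
\]
there. As the center is arbitrary, $\tau$ is covariantly closed, and Theorem \ref{Main} applies with $n=m$.
\end{proof}

\end{document}
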